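\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Cooperation with Exponential Computational Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $T$-stage repeated games played by automata with about $2^{\theta T}$
states. In the Prisoner's Dilemma, Neyman and Papadimitriou and Yannakakis showed
that cooperation can be approximated in equilibrium when $\theta$ is close to $0$,
whereas only defection survives when $\theta>1$. We prove matching upper and lower
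bounds in between. For every $\theta<1$ there are asymptotically Pareto efficient
equilibria, and we determine their payoffs. For $\theta\le 0.918$ we determine the
limit of the convex hull of all equilibrium payoffs; in particular, the highest
payoff per player tends to $3-\h^{-1}(\theta)$, where $\h$ is the binary entropy.
Consequently, the subexponential bound in Neyman's folk theorem is necessary.
The results extend to general two-player dilemmas with integer payoffs.
\end{abstract}

\section{Introduction}

One of the first achievements of the theory of bounded rationality in games was
Neyman's \cite{N85} discovery that limits on memory can defeat backward induction.
Unrestricted players defect at every stage of the finitely repeated Prisoner's
Dilemma. Players who must use finite automata can cooperate in an exact Nash
equilibrium. This raises a quantitative question: how much cooperation is
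compatible with a given amount of memory?

Two lines of work bear on this question. In the first, the players choose the size
of their automata and the horizon is infinite. Rubinstein \cite{R86} and Abreu and
Rubinstein \cite{AR88} showed that a preference for small automata eliminates many
equilibrium payoffs, and Hern\'andez and Solan \cite{HS} recovered a folk theorem
with costly memory and mixed strategies. In the second line, the sizes are bounded
and the game has $T$ stages. Papadimitriou and Yannakakis \cite{PY94} proved that
the cooperative payoff of the Prisoner's Dilemma can be approximated within
$\varepsilon$ with $2^{c_\varepsilon T}$ states, for a small $c_\varepsilon>0$,
and observed that $2^T$ states restore defection. Neyman \cite{N98} proved a folk
theorem for two-player games when one of the bounds is subexponential, and
Hern\'andez and Urbano \cite{HU08} improved his bounds by coding arguments. All
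these positive results are sufficient conditions. We know of no earlier result that
rules out a feasible and individually rational payoff of the Prisoner's Dilemma
when the players have $2^{\theta T}$ states and $\theta<1$.

In the present paper we find the exact rate at which memory destroys cooperation.
To see what determines it, think of a clerk who serves a customer under a
fixed-term contract and who follows a manual of bounded length. The clerk's
employer would like to cheat on the last day. If the customer is predictable, a few
pages of the manual suffice to recognize that day, and in a long manual there are
always a few pages that can be spared. Cheating is prevented only if the customer
has about as many likely patterns of behavior as the manual has pages. But the
customer's only means of being unpredictable are her actions, and these affect the
payoffs.

Our main results make this precise. Roughly, a player with $2^{\theta T}$ states
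can be kept cooperating to the end if and only if her opponent's actions carry
$\theta$ bits of entropy per stage. In the Prisoner's Dilemma with the payoffs of
\cite{PY94,HS}, one of the players must therefore defect with frequency
$\h^{-1}(\theta)$. For example, with $2^{T/2}$ states the highest equilibrium
payoff per player tends to $2.889\ldots$, compared with $3$ under full cooperation
and $1$ under defection. Full cooperation is lost as soon as $\theta>0$. Yet a
payoff of $2.5$ per player is still available for every $\theta<1$, so that
cooperation collapses discontinuously at the rate at which the bound on memory
ceases to restrict the players.

The equilibria that we construct consist of short blocks. In each block player 2
sends a random message. Player 1 adds the message to a register and reports one
check bit of the register. As in \cite{N98,PY94,Z89}, the purpose of the messages
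is to occupy the memory of player 1. Here, however, messages are sent throughout
the game, and the automaton of player 1 has no clock. Every transition that she
uses near the end is also tested much earlier, when a mistake is expensive. To
prove that no other automaton does better we use a quantitative form of the idea
behind conformance testing of automata (Vasilevskii \cite{V73}, Chow \cite{C78}).

The converse applies to all mixed equilibria. It shows that backward induction, in
the form that applies to Nash equilibria (Sorin \cite{S86}), remains approximately
valid after every history that is not too unlikely. We control the accumulation of
the errors, and then pass from likelihood to entropy. Entropy was used by Neyman
and Okada \cite{NO99} to bound what a small automaton can hide. Here it measures
what the opponent of a large automaton must produce.

Section \ref{sec:model} contains the model and the results, and says what remains
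open. Section \ref{sec:PD} treats the Prisoner's Dilemma, and Section
\ref{sec:general} treats general games.

\section{The Model and the Main Results}\label{sec:model}

In this section we define the repeated game with bounded automata and state the
results. Logarithms are to base $2$, and inequalities between vectors, weak or
strict, hold in both coordinates.

\subsection{Repeated Games}

The one-shot game has finite action sets $A_1,A_2$ and a payoff function
$u=(u_1,u_2)$ on $A=A_1\times A_2$, extended linearly to distributions. The
opponent of player $i$ is denoted by $-i$. Put $U=\max_{i,a}|u_i(a)|$. The set of
feasible payoffs is $F=\conv u(A)$, and the min-max value in pure strategies is
\[ v_i=\min_{a_{-i}}\max_{a_i}u_i(a_i,a_{-i}). \]
A minimizer is a \emph{punishing action} of player $-i$. The game is repeated $T$
times, actions are observed, and each player receives the average of her stage
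payoffs.

Our leading example is the Prisoner's Dilemma
\[
\begin{array}{c|cc}
 & C & D\\ \hline
C & 3,3 & 0,4\\
D & 4,0 & 1,1
\end{array}
\]
The following definition isolates the properties that make cooperation both
desirable and impossible for unrestricted players.

\begin{definition}
The game is a \emph{dilemma} if (i) it has a unique Nash equilibrium $d$, and $d$
is strict; (ii) $u_i(d_i,a_{-i})\ge u_i(d)$ for all $i$ and $a_{-i}$; and (iii)
some $x\in F$ satisfies $x>u(d)$.
\end{definition}

In a dilemma $v=u(d)$. Every version of the Prisoner's Dilemma is a dilemma, and so
is the Traveler's Dilemma.

\subsection{Automata}

An \emph{automaton} $P$ of player $i$ has a finite set of states, one of which is
initial. It assigns to each state an action of player $i$, and to each state and
action of player $-i$ a next state. The number of states is denoted by $|P|$. A
\emph{mixed automaton} is a distribution over automata.

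We consider the $T$-stage game in which player $i$ chooses an automaton with at
most $m_i=m_i(T)$ states. We assume that $m_i(T)\ge T+1$ and that the \emph{memory
rates}
\[ \theta_i=\lim_{T\to\infty}\frac{\log m_i(T)}{T}\in[0,\infty] \]
exist. With $|A_{-i}|^T$ states a player can reproduce the behavior of any pure
strategy, so $\theta_i=\infty$ describes an unrestricted player.

Let $E_T$ be the set of payoffs of Nash equilibria in mixed automata. A vector is
\emph{attainable} if its distance from $E_T$ tends to $0$. It is a \emph{limit
point} if this happens along a subsequence. The set of attainable vectors is
closed. Convergence of sets is in the Hausdorff metric.

\subsection{The Main Results}

Let $\h(s)=-s\log s-(1-s)\log(1-s)$, and let $\h^{-1}$ be its inverse on
$[0,\frac12]$. In the Prisoner's Dilemma, the Pareto efficient payoffs $x>v$ are
the vectors $(3-3s,3+s)$, $0\le s<\frac23$, and their mirror images.

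\begin{theorem}\label{th:PD}
Consider the Prisoner's Dilemma with $\theta_1=\theta_2=\theta<1$.
\begin{enumerate}
\item[(a)] Let $0\le s<\frac23$. The payoff $(3-3s,3+s)$ is attainable if
$\h(s)\ge\theta$, and otherwise it is not a limit point.
\item[(b)] If $\theta\le\h(\frac13)=0.918\ldots$, then $\conv E_T$ converges to
\[ \{x\in F\colon x\ge(1,1),\ x_1+x_2\le 6-2\h^{-1}(\theta)\}. \]
In particular, $\max_{x\in E_T}\frac12(x_1+x_2)\to 3-\h^{-1}(\theta)$.
\end{enumerate}
\end{theorem}

For general games, given a distribution $\mu$ on $A$, let
\[ H_i(\mu)=\sum_{a\in A}\mu(a)\log\frac1{\mu(a_{-i}\mid a_i)} \]
be the conditional entropy of the opponent's action given the action of player $i$.
The function $H_i$ is continuous and concave.

\begin{theorem}\label{th:inner}
In every two-player game with integer payoffs, if $u(\mu)>v$ and
$H_i(\mu)>\theta_i$ for at least one player $i$, then $u(\mu)$ is attainable.
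\end{theorem}

\begin{theorem}\label{th:outer}
For every dilemma there are constants $\rho_i\ge\log|A_{-i}|$, independent of the
memory rates, such that every limit point $x$ satisfies $x\ge v$ and
$x\in\conv(\{v\}\cup Y_1(\theta_1)\cup Y_2(\theta_2))$, where
\[ Y_i(\theta)=\{\beta u(\mu)+(1-\beta)v\colon 0\le\beta\le1,\
\beta H_i(\mu)+(1-\beta)\rho_i\ge\theta\}. \]
\end{theorem}

The next theorem describes where the two bounds meet.

\begin{theorem}\label{th:exact}
Consider a dilemma with integer payoffs.
\begin{enumerate}
\item[(a)] Let $x>v$ be Pareto efficient, and suppose that $x=u(\mu)$ for exactly
one $\mu$. Then $x$ is attainable if $H_i(\mu)>\theta_i$ for some $i$, and it is
not a limit point if $H_i(\mu)<\theta_i$ for both $i$.
\item[(b)] There is $\theta_0>0$ such that, if $\theta_1\le\theta_0$ and player 2
is unrestricted, then $E_T$ converges to
\[ \conv\big(\{v\}\cup\{u(\mu)\colon H_1(\mu)\ge\theta_1\}\big)\cap\{x\colon x\ge v\}. \]
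\end{enumerate}
\end{theorem}

By part (a), an efficient payoff $x>v$ that is generated only by a single action
pair is not a limit point when both rates are positive. Hence the subexponential
bound in the folk theorem of \cite{N98} cannot be replaced by any exponential one.

\subsection{Comments and Discussion}

\subsubsection{The constants $\rho_i$}

Entropy is not the only source of unlikely histories. The players could end their
cooperation early, and use the last $(1-\beta)T$ stages to let the probability of
further cooperation decay geometrically, much as in reputation models \cite{KMRW}.
The constant $\rho_i$ bounds what one stage of such an ending can accomplish. In
the Prisoner's Dilemma we obtain $\rho_i=\log6$. Theorems \ref{th:PD}(b) and
\ref{th:exact}(b) say that, in their ranges, such endings add nothing to the limit
sets.

\subsubsection{Costly memory}\label{sec:cost}

Suppose that, as in \cite{HS}, sizes are not bounded but each state has a price.
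Halpern and Pass \cite{HP} noted that a fixed price of memory can support
cooperation in a long finitely repeated game. Our proofs apply to exponentially
small prices. Theorem \ref{th:outer} holds if each player $i$ pays $2^{-\theta_iT}$
per state, with $\theta_i>0$. Theorem \ref{th:inner} holds if the player $i$ in its
statement pays this price and her opponent's memory is free. See Section
\ref{sec:costproof}.

\subsubsection{What remains open}

For $\h(\frac13)<\theta<1$ we determine the efficient limit points in the
Prisoner's Dilemma, but not all the others. The highest payoff per player is then
asymptotically between $3-\h^{-1}(\theta)$ and $\frac83$. Theorem \ref{th:PD}(b)
concerns the convex hull, which is the set of equilibrium payoffs when a public
lottery precedes the choice of automata. The extreme points of the limit are
attainable without a lottery, but we do not know whether all its points are.
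Finally, our construction needs integer (equivalently, rational) payoffs, and it is
specific to two players.

\section{Equilibrium Payoffs in the Prisoner's Dilemma}\label{sec:PD}

In the present section we prove Theorem \ref{th:PD}. We list the properties of the
payoff matrix that we use, and we use no others, so that in Section
\ref{sec:general} it will suffice to verify them. Sections
\ref{sec:play}--\ref{sec:best} construct equilibria, Section \ref{sec:bound} bounds
the payoffs of all equilibria, and Section \ref{sec:PDproof} combines the two.

The construction starts from a distribution $\mu$, two actions $\zero,\one$ of
player 1, and an action $e$ of player 2. Put $y=u_2(\mu)$. The \emph{excess} of a
finite sequence of action pairs is the sum of $u_2(a)-y$ over its terms. We require:
\begin{enumerate}
\item[(P1)] $\mu$ has rational entries, $u(\mu)>v$, and $H_1(\mu)>\theta_1$.
\item[(P2)] $\zero$ is a punishing action, $(\one,e)$ maximizes $u_2$, and
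$u_2(\one,e)>y$.
\item[(P3)] For every finite sequence there are arbitrarily large $k,l$ such that
adding $k$ copies of $(\one,e)$ and $l$ copies of $(\zero,e)$ makes its excess $0$.
\end{enumerate}
In the Prisoner's Dilemma take $\one=C$ and $\zero=e=D$, and let $\mu$ give weight
$s$ to $(C,D)$ and $1-s$ to $(C,C)$. Assume that $s<\frac23$, that
$\h(s)>\theta_1$, and that $1-s=a/b$, where $b$ is an integer and $a$ is a prime
that does not divide $3b$. Such fractions are dense in $(0,\infty)$. Every excess
is a multiple of $1/b$. The excesses of $(\one,e)$ and $(\zero,e)$ are $a/b$ and
$-(3b-a)/b$, and (P3) holds because $a$ and $3b-a$ are coprime.

A \emph{constant} is a number that depends neither on $T$ nor on the deviation
under consideration. The constants $c_1,c_2,\ldots$ are positive, and $T$ is
assumed to be large.

\subsection{The Equilibrium Play}\label{sec:play}

Let $B$ be a positive integer such that $B\mu$ has integer entries. Fix a sequence
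$b_1,\ldots,b_B$ of actions of player 1 whose empirical distribution is the first
marginal of $\mu$. A \emph{message} is any sequence of $B$ actions of player 2,
played against $b_1,\ldots,b_B$. The \emph{type} $\nu$ of a message, or of a prefix
of a message, records how many times each action pair occurs in it. A message is
\emph{regular} if its type is $B\mu$. By Stirling's formula, the number of regular
messages is
\[ M=2^{BH_1(\mu)-O(\log B)}. \]
The play is a sequence of \emph{blocks}, each of which has three parts:
\begin{itemize}
\item A \emph{check}: player 1 plays $\zero\one$ or $\one\zero$, and player 2 plays
$e$ twice.
\item A \emph{message}, of some type $\nu$.
\item A \emph{tail}: player 1 plays the word
$w(\nu)=\zero\,\one^{k(\nu)}\zero^{l(\nu)}$, and player 2 plays $e$ throughout.
\end{itemize}
Using (P3), we choose $k(\nu),l(\nu)\ge1$ so that every block has excess $0$. The
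choices are made in the following order.

A regular message has excess $0$, so its tail can be chosen independently of $B$. A
\emph{regular block}, that is, a block with a regular message, then has length
$\Lambda=B+O(1)$. Fix $B$ so large that $(\log M)/\Lambda>\theta_1$ and that the
average payoff of player 1 in a regular block exceeds $v_1$. This average tends to
$u_1(\mu)$ as $B$ grows.

The message $e,\ldots,e$ is irregular, because $H_1(\mu)>0$. Choose the tails of all
the other types so that the numbers $k(\nu)$ are distinct. Last, choose the tail
$w^*=\zero\,\one^{k^*}\zero^{l^*}$ of the message $e,\ldots,e$. We take $k^*$ larger
than $B+2$ and than all the other $k(\nu)$, and so large that $l^*\ge\Lambda$ and
that inequality \eqref{eq:peak} below holds. Let $\bar\Lambda$ be the maximal
length of a block.

\subsection{An automaton $S$ for player 1}\label{sec:S}

Let $K=K(T)$ be integers that satisfy
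\begin{equation}\label{eq:K}
K\equiv1\pmod M,\qquad K\to\infty,\qquad \limsup_{T\to\infty}\frac{\log K}{T}\le\theta_1 .
\end{equation}
A state of $S$ is a pair $(\gamma,r)$. The \emph{node} $\gamma$ describes the
position in the current block, and $r\in\dZ_K$ is the \emph{register}.

\subsubsection{Step 1: The nodes.}

There are three kinds of nodes.
\begin{itemize}
\item Two check nodes, one for each stage of the check.
\item A message node for each type of a message prefix of length $j$, $0\le j<B$.
Its output is $b_{j+1}$.
\item A tail node for each nonempty word that is a suffix of some tail. Its output
is the first letter of the word. Equal suffixes of different tails are the same
node.
\end{itemize}
At a message node all actions of player 2 are \emph{allowed}. At the other nodes
only $e$ is allowed. Allowed actions move the node through the block: a message
node updates its type, a completed message of type $\nu$ leads to the node
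$w(\nu)$, a tail node drops its first letter, and the end of a tail leads to the
first check node. The set $\Gamma$ of nodes does not depend on $T$, and
$|S|=|\Gamma|K$.

\subsubsection{Step 2: The register.}

Order $A_2$. When $a_2$ is played at a message node, add to the register the number
of continuations of the current prefix that produce a regular message and begin with
an action smaller than $a_2$. This number depends only on the node and on $a_2$.
Along a regular message these numbers add up to its lexicographic rank
$z\in\{0,\ldots,M-1\}$ among the regular messages; this is enumerative coding
\cite{C73}. On leaving the node $w(B\mu)$ by the action $e$, multiply the register
by $M$. The other transitions leave it unchanged.

No tail is a proper suffix of a tail, since proper suffixes do not contain
$\zero\one$. Therefore a regular block acts on the register by $r\mapsto M(r+z)$,
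and an irregular block acts by a translation. As $M$ is invertible modulo $K$, every
sequence of allowed actions acts by a bijection. We will use the following
consequence twice:
\begin{enumerate}
\item[(R)] Consider a sequence of blocks that ends with its $j$'th regular block.
Fix the initial register, the irregular blocks and their positions, and let the $j$
regular messages be independent and uniform. Then the final register is $\bar r+Mz$,
where $z$ is uniform on $\{0,\ldots,M^j-1\}$ and depends only on the regular
messages, and $\bar r$ is a bijective function of the initial register.
\end{enumerate}
Indeed, the ranks of the regular messages are the digits of $z$ in base $M$.

\subsubsection{Step 3: The check.}

Let $J$ be the least integer with $M^J\ge100\ln K$. Then $J=O(\log T)$ and
$M^J\le K$.

\begin{lemma}\label{lem:chi}
There is $\chi\colon\dZ_K\to\{0,1\}$ such that, for all $r\ne r'$, we have
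$\chi(r+Mz)\ne\chi(r'+Mz)$ for at least $M^J/12$ of the integers $0\le z<M^J$.
\end{lemma}

\begin{proof}
Choose $\chi$ uniformly at random, and fix $r\ne r'$. Each of the pairs
$\{r+Mz,r'+Mz\}$ meets at most two others, so at least $M^J/3$ of them are pairwise
disjoint. These are separated by $\chi$ independently, each with probability
$\frac12$. By Hoeffding's inequality, the probability that fewer than a quarter of
them are separated is at most $\exp(-M^J/24)\le K^{-4}$. Sum over $r,r'$.
\end{proof}

In the check, $S$ plays $\zero\one$ if $\chi(r)=0$ and $\one\zero$ if $\chi(r)=1$.

\subsubsection{Last step: Deviations and the initial state.}

Call the node $\zero^{l^*}$ the \emph{peak}. Every action that is not allowed leads
to the peak. Let $\Lambda^*=B+3+k^*$ be the number of stages in which constant play
of $e$ leads from the first check node to the peak. The initial state is
$(\zero^j,0)$, where $1\le j\le\Lambda$ and $j\equiv T-\Lambda^*\pmod\Lambda$. We
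denote the state of $S$ at stage $t$ by $q_t$.

\subsection{A mixed automaton $\sigma$ for player 2}\label{sec:sigma}

Let $n$ be the least integer with $M^n\ge K$. Since $(\log M)/\Lambda>\theta_1$,
there is a constant $\varepsilon>0$ with $n\Lambda\le(1-3\varepsilon)T$.

In the \emph{free process}, player 2 plays only allowed actions and draws the
messages of successive blocks independently. With probability $1-\eta$ a message is
uniform among the regular ones, and with probability $\eta$ it is uniform among the
irregular ones. Let $\hat x$ be the expected total payoff of player 1 in a block,
divided by the expected length of a block. Fix a constant $\eta\in(0,\frac14]$ so
small that
\begin{equation}\label{eq:eta}
\hat x>v_1\qquad\hbox{and}\qquad 2^T\eta^{\varepsilon T/\bar\Lambda}\le1/K .
\end{equation}
This is possible because $K\le|A_2|^T$. The probability of a message depends only on
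its type. Hence, given the past, the law of the future actions in the free process
depends only on the current node. Every allowed action has conditional probability
at least a positive constant.

Player 2 draws a \emph{script} of $T$ actions as follows. She runs the free process
until a block ends at or after stage $T-T_0$. By the choice of the initial state,
the number of remaining stages is congruent to $\Lambda^*$ modulo the greatest
common divisor of the block lengths. If the constant $T_0$ is large, this number is
therefore $\Lambda^*$ plus a sum of block lengths. She completes the script with
such blocks, chosen as a function of the number of remaining stages only, followed
by $\Lambda^*$ times $e$. Thus the script contains only allowed actions, and it
leaves $S$ at the peak after stage $T$.

For each script there is an automaton with $T+1$ states that follows the script as
long as player 1 plays what $S$ would play, and that plays a punishing action
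forever after the first discrepancy. Let $\sigma$ be the resulting mixed automaton.

By Wald's identity, given any first $t-1$ actions of the script, the expected total
payoff of $S$ in stages $t,\ldots,T$ is $\hat x(T-t)+O(1)$. Since blocks have excess
$0$, the payoff under $(S,\sigma)$ is $(\hat x,y)+O(1/T)$.

\begin{lemma}\label{lem:two}
The mixed automaton $\sigma$ is a best reply to $S$ among all strategies.
\end{lemma}

\begin{proof}
Let $\psi(q)$ be the excess accumulated in a block before the state $q$ is reached
by allowed actions. This is well defined; at a tail node it is minus the excess of
the rest of the tail. Let $\psi^*$ be its value at the peak. We claim that if $k^*$
is large, then for every state $q$, with output $a_1$, and for every $a_2$,
\begin{equation}\label{eq:peak}
\psi(q)\le\psi^*\qquad\hbox{and}\qquad\psi(q)+u_2(a_1,a_2)-y\le\psi^*.
\end{equation}
At nodes that are not proper suffixes of $w^*$, the function $\psi$ is bounded
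independently of $k^*$, whereas $\psi^*$ tends to infinity with $k^*$. Along the
proper suffixes of $w^*$, it increases up to the peak and then decreases. At such a
suffix the second inequality follows from (P2): if $a_1=\zero$ then
$u_2(a_1,a_2)<y$, and if $a_1=\one$ then the left-hand side is at most the value of
$\psi$ at the next suffix. This proves the claim.

It follows that along every play $u_2(a^t)-y\le\psi(q_{t+1})-\psi(q_t)$, with
equality for allowed actions. The total payoff of player 2 is thus at most
$Ty+\psi^*-\psi(q_1)$, and every script attains this bound.
\end{proof}

\subsection{The states of $S$ are all needed}\label{sec:needed}

We show that the script spreads the play evenly over the states of $S$, and that no
state of another automaton can do the work of two of them.

Let $\calA$ be the event that the $n$'th regular block ends before stage
$(1-\varepsilon)T$. For a state $q$ of $S$, let $\calA_q$ be the event that $\calA$
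occurs and $q$ is visited in the block that follows the $n$'th regular block. The
stage $t_q$ of this visit is a stopping time. A script belongs to at most
$\bar\Lambda$ of the events $\calA_q$.

\begin{lemma}\label{lem:spread}
For every state $q$ of $S$ we have $\Prob(\calA_q)\ge c_1/K$, and
$\Prob(q_t=q)\le3/K$ whenever $(1-\varepsilon)T\le t\le T$.
\end{lemma}

\begin{proof}
If $\calA$ fails, then at least $\varepsilon T$ of the stages before
$(1-\varepsilon)T$ lie in irregular blocks. Thus at least
$\varepsilon T/\bar\Lambda$ of the first $T$ blocks of the free process are
irregular. By \eqref{eq:eta} this has probability at most $1/K$.

On $\calA$, condition on the whole script except for the ranks of the first $n$
regular messages. By (R), and since $M^n\ge K$, the register after the $n$'th
regular block takes each value with probability between $1/(2K)$ and $2/K$. The
register at any later stage is a fixed bijective image of it, which gives the second
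claim. For the first, fix a sequence of allowed actions that leads, within one
block, from the first check node to the node of $q$. Its probability is a positive
constant, and it leads to $q$ from one value of the register.
\end{proof}

Put $W=(2J+2)\bar\Lambda=O(\log T)$. Fix a constant $\zeta\in(0,\frac1{48}]$ such
that, from every node, the free process begins with $2\bar\Lambda$ times $e$ with
probability at least $\zeta$.

\begin{definition}
Let $p$ be a state of an automaton $P$ of player 1, and let $q$ be a state of $S$.
Start $P$ at $p$ and $S$ at $q$, and feed both with the same actions, drawn from the
free process that starts at the node of $q$. The state $p$ \emph{imitates} $q$ if
the probability that the outputs differ in one of the first $W$ stages is less than
$\zeta$.
\end{definition}

In particular, if $p$ imitates $q$ then $p$ and $q$ have the same output.

\begin{lemma}\label{lem:imitate}
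A state of $P$ imitates at most one state of $S$.
\end{lemma}

\begin{proof}
Suppose that $p$ imitates both $q$ and $q'$.

\noindent\textbf{Step 1:} $q$ and $q'$ have the same node.

By the choice of $\zeta$, against constant play of $e$ both $q$ and $q'$ produce the
same first $2\bar\Lambda$ outputs as $p$. These outputs contain the word
$\zero\,\one^{k^*}$. Every tail begins and ends with $\zero$, so by the choice of
$k^*$ this word can start only at the node $w^*$. Hence the two runs are at $w^*$ at
the same stage.

Against $e$, a node is determined by its output and by the next node. This is clear
if the next node is a check node or a message node. If the next node is a whole tail
$w(\nu)$, then it determines $\nu$, and the current node is the message node obtained
from $\nu$ by removing one pair $(b_B,e)$. If the next node is a proper suffix $w$,
then the current node is the output followed by $w$. Going backward from $w^*$, we
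conclude that the two runs start at the same node.

\noindent\textbf{Step 2:} $q$ and $q'$ have the same register.

Suppose not, and feed $q$ and $q'$ with the same realization of the free process.
Their nodes remain equal and their registers remain different. Since
$\eta\le\frac14$, Markov's inequality shows that with probability at least $\frac12$
there are $J$ regular blocks among the $2J$ blocks that follow the current one. Given
this event, by (R) and Lemma \ref{lem:chi}, the checks that follow the $J$'th regular
block differ with probability at least $\frac1{12}$. So the outputs of $q$ and $q'$
differ within $W$ stages with probability at least $\frac1{24}\ge2\zeta$. This is
impossible when $p$ imitates both.
\end{proof}

\subsection{$(S,\sigma)$ is an equilibrium}\label{sec:best}

\begin{lemma}\label{lem:one}
For every constant integer $\kappa\ge0$ and all large $T$, the automaton $S$ is a
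best reply to $\sigma$ among the automata with at most $|S|+\kappa$ states.
\end{lemma}

\begin{proof}
Let $P$ be an automaton of player 1. Its size is arbitrary in Steps 1--3. Feed $P$
and $S$ with the script, and let $p_t$ be the state of $P$ at stage $t$. Let $\tau$
be the first stage $t\le T$ at which $p_t$ does not imitate $q_t$, and let $\tau'$ be
the first at which their outputs differ. Each is $\infty$ if there is no such stage,
and $\tau\le\tau'$. Let $G$ be the expected total payoff of $P$ against $\sigma$ minus
that of $S$. Put
\[ t^*=(1-\varepsilon/2)T,\qquad \pi=\Prob(\tau\le t^*). \]

\noindent\textbf{Step 1:} There is an integer $W'=W+O(1)$ such that
\begin{equation}\label{eq:gain}
G\le c_2\,\Prob(T-W'<\tau\le T)-c_3T\pi .
\end{equation}

The two automata receive the same payoffs before stage $\tau'$. The event
$\{\tau'=t\}$ depends only on the first $t-1$ actions of the script. On this event
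$P$ receives at most $U+v_1(T-t)$ from stage $t$ on, while $S$ expects
$\hat x(T-t)+O(1)$. With $\delta=\hat x-v_1>0$ we get
\[ G\le\E\big[c_2\mathbf 1_{\{\tau\le T\}}-\delta\max\{T-\tau',0\}\big]. \]
Let $t\le T-T_0-W$. Given $\tau=t$, we have $\tau'\le t+W$ with probability at least
$\zeta$, so the conditional expectation of the bracket is at most
$c_2-\delta\zeta(T-t-W)$. This is nonpositive for $t\le T-W'$, where
$W'=W+T_0+\lceil c_2/(\delta\zeta)\rceil$, and it is at most $-c_3T$ for $t\le t^*$.

\noindent\textbf{Step 2:} Late failures of imitation.

Call a state $q$ of $S$ \emph{sound} if it has exactly one imitator $p$ and, for
every action allowed at $q$, the successor of $p$ imitates the successor of $q$.
Among the states that are not sound, let $N_0$ have no imitator, $N_1$ have exactly
one, and $N_2$ have several. By Lemma \ref{lem:imitate},
\begin{equation}\label{eq:count}
|P|\ge|S|-N_0+N_2 .
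\end{equation}
If $\tau=t>1$, then $q_{t-1}$ is not sound. Lemma \ref{lem:spread} and
\eqref{eq:count} give
\begin{equation}\label{eq:late}
\Prob(T-W'<\tau\le T)\le\frac{3W'}{K}\big(2N_0+N_1+|P|-|S|\big).
\end{equation}

\noindent\textbf{Step 3:} Early failures of imitation.

If $q$ has no imitator, then $\tau\le t_q$ on $\calA_q$. If $q$ has one imitator and
is not sound, then some allowed action, when played at stage $t_q$, forces
$\tau\le t_q+1$. In both cases Lemma \ref{lem:spread} shows that
$\Prob(\calA_q\cap\{\tau\le t^*\})$ is at least a positive constant times $1/K$. Sum
over these states $q$. As each script is counted at most $\bar\Lambda$ times,
\begin{equation}\label{eq:early}
\pi\ge c_4(N_0+N_1)/K .
\end{equation}

\noindent\textbf{Step 4:} If $|P|\le|S|+\kappa$, then either $\pi\ge c_5/K$ or
$\tau=\infty$ for every script.

Suppose that $\pi<c_5/K$, where $c_5$ is a small constant that depends on $\kappa$.
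Then $p_1$ imitates $q_1$, and $N_0=0$ by \eqref{eq:early}. By Lemma
\ref{lem:imitate}, every state $q$ of $S$ has at most $\kappa+1$ imitators. If
$c_5\le c_1/2$, one of them, $p(q)$, satisfies
\[ \Prob\big(\calA_q\cap\{p_{t_q}=p(q)\}\big)\ge\frac{c_1}{2(\kappa+1)K}. \]
Let $R_0$ consist of the pair $(p_1,q_1)$ and all the pairs $(p(q),q)$. Let $R_j$ be
the set of pairs of states reached from $R_0$ by at most $j$ allowed actions. Each
pair in $R_{\kappa+1}$ is visited by stage $t^*$ with probability at least $c_6/K$,
where $c_6$ does not depend on $c_5$. Take $c_5\le c_6$. Then in each such pair the
first state imitates the second, and Lemma \ref{lem:imitate} gives
$|R_{\kappa+1}|\le|P|\le|S|+\kappa$. Since $|R_0|\ge|S|$, we have $R_j=R_{j+1}$ for
some $j\le\kappa$. This set contains the initial pair and is closed under allowed
actions, so $\tau=\infty$ for every script.

\noindent\textbf{Step 5:} If $|P|\le|S|+\kappa$, then $G\le0$.

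If $\tau=\infty$ for every script, then $G=0$. Otherwise, Step 4 and
\eqref{eq:early} show that the right-hand side of \eqref{eq:late} is at most
$c_7W'\pi$. By \eqref{eq:gain}, $G\le(c_2c_7W'-c_3T)\pi$, which is negative because
$W'=O(\log T)$.
\end{proof}

To summarize, let $K$ be the largest integer with $K\equiv1\pmod M$ and
$|\Gamma|K\le m_1$. Then \eqref{eq:K} holds and $|S|\le m_1\le|S|+|\Gamma|M$. By
Lemmas \ref{lem:two} and \ref{lem:one}, $(S,\sigma)$ is an equilibrium for all large
$T$, so $(\hat x,y)$ is attainable. Taking $B$ large and then $\eta$ small brings
this vector arbitrarily close to $u(\mu)$. We have proved:

\begin{lemma}\label{lem:attain}
Under (P1)--(P3), the vector $u(\mu)$ is attainable.
\end{lemma}

\subsection{A bound on all equilibrium payoffs}\label{sec:bound}

Subtract $v$ from the payoffs, so that $v=0$. For a pair $\xi=(\xi_1,\xi_2)$ of mixed
actions, define
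\[ \reg_i(\xi)=\max_{a_i}u_i(a_i,\xi_{-i})-u_i(\xi),\qquad \reg=\reg_1+\reg_2 . \]
We use two properties of the game:
\begin{enumerate}
\item[(P4)] Each player $i$ has an action $d_i$ that guarantees her at least $0$, and
she has at least two actions.
\item[(P5)] There are $L,L'\ge0$ such that $u_1(\xi)+u_2(\xi)\le L\reg(\xi)$ and
$|u_i(\xi)|\le L'\reg(\xi)$ for all $\xi$ and $i$.
\end{enumerate}
Put $\rho_i=\log\big((1+L)|A_{-i}|\big)$. In the Prisoner's Dilemma
$u_i(\xi)=3\xi_{-i}(C)-\xi_i(C)$ and $\reg_i(\xi)=\xi_i(C)$. So we may take $L=2$ and
$L'=3$, and then $\rho_i=\log6$.

Fix an equilibrium. For a history $\omega\in A^t$, let $\ell_i(\omega)$ be the
probability that the automaton of player $i$ plays her part of $\omega$ when fed with
the opponent's part. The probability of $\omega$ is $\ell_1(\omega)\ell_2(\omega)$, and
we consider only histories for which it is positive. Given $\omega$, the next two
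actions are independent. We denote their laws by
$\xi(\omega)=(\xi_1(\omega),\xi_2(\omega))$, so that
$\ell_i(\omega,a)=\ell_i(\omega)\,\xi_i(\omega)(a_i)$. Put $\lambda_i=4UT^3/m_i$.

\begin{lemma}\label{lem:local}
For every history $\omega$ of length $t<T$,
\[ \reg_i(\xi(\omega))\le
\E\Big[\sum_{j=t+2}^Tu_i(a^j)\,\Big|\,\omega\Big]+\frac{\lambda_i}{\ell_{-i}(\omega)} . \]
\end{lemma}

\begin{proof}
Modify each automaton of player $i$ that is consistent with $\omega$ by adding
$t+2\le T+1$ states. The new automaton follows $\omega$ in new states. If the opponent
departs from $\omega$, it moves to the state in which the old automaton would be. If
$\omega$ occurs, it plays a best reply to $\xi_{-i}(\omega)$, and then $d_i$ forever.
Denote the conditional expectation in the statement by $V$. Averaged over the mixed
automaton of player $i$, the modification raises her total payoff by at least
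\[ \ell_1(\omega)\ell_2(\omega)\big(\reg_i(\xi(\omega))-V\big). \]

A modified automaton may have more than $m_i$ states. Consider, for each of its
states, the probability that it is visited against the opponent's mixed automaton.
These probabilities sum to at most $T$. Delete the states for which they are smallest
until $m_i$ states remain, and redirect arbitrarily whatever pointed to a deleted
state. At most $T+1$ states are deleted, so the play changes with probability at most
$(T+1)T/m_i$. The loss in total payoff is at most $2UT\cdot(T+1)T/m_i\le\lambda_i$.

The automata that were modified have probability $\ell_i(\omega)$. Since the deviation
is not profitable, the displayed quantity is at most $\ell_i(\omega)\lambda_i$.
\end{proof}

Let $\omega_t$ be the random history of length $t$. For $\omega$ of length $t$, let
$R(\omega)=\E[\sum_{j=t}^{T-1}\reg(\xi(\omega_j))\mid\omega]$ be the expected regret in
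the rest of the game.

\begin{lemma}\label{lem:induction}
For every history $\omega$ of length $t\le T$,
\[ R(\omega)\le\sum_{i=1,2}\frac{\lambda_i}{\ell_{-i}(\omega)}\big(2^{\rho_i(T-t)}-1\big). \]
\end{lemma}

\begin{proof}
For $t=T$ both sides vanish. For $t<T$, sum Lemma \ref{lem:local} over the players and
use (P5) to obtain
\[ R(\omega)\le(1+L)\,\E[R(\omega_{t+1})\mid\omega]+\sum_i\frac{\lambda_i}{\ell_{-i}(\omega)} . \]
Moreover, $\E[1/\ell_{-i}(\omega_{t+1})\mid\omega]\le|A_{-i}|/\ell_{-i}(\omega)$. The claim
follows by backward induction, because $(1+L)|A_{-i}|=2^{\rho_i}\ge2$.
\end{proof}

\begin{lemma}\label{lem:outer}
Under (P4) and (P5), every limit point is nonnegative and belongs to
$\conv(\{0\}\cup Y_1(\theta_1)\cup Y_2(\theta_2))$.
\end{lemma}

\begin{proof}
Nonnegativity follows from (P4). We will use only the bound
$\lambda_i\le2^{-\theta_iT+o(T)}$. An infinite $\theta_i$ may therefore be replaced by a
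finite number larger than $\rho_i$; in both cases $Y_i(\theta_i)$ is empty.

Fix $\alpha>0$ and put $I_i(t)=-\log\ell_{-i}(\omega_t)$. Let $\tau$ be the first
$t\in\{0,\ldots,T-1\}$ at which
\begin{equation}\label{eq:stop}
I_i(t)+\rho_i(T-t)\le(\theta_i-\alpha)T\qquad\hbox{for both } i,
\end{equation}
and let $\tau=T$ if there is none. By Lemma \ref{lem:induction},
$R(\omega_\tau)\le2^{-\alpha T+o(T)}$. By (P5), the equilibrium payoff is therefore
$\E Z+o(1)$, where
\[ Z=\frac1T\sum_{t<\tau}u(\xi(\omega_t)). \]

Let $H$ denote entropy. The process $I_i(t)-\sum_{j<t}H(\xi_{-i}(\omega_j))$ is a
martingale, and the variances of its increments are bounded in terms of $|A_{-i}|$. By
Doob's inequality, with probability $1-O(1/T)$ both martingales stay below $\alpha T$.
Assume that they do.

If $\tau=0$ then $Z=0$. Otherwise $Z=\beta u(\mu)$, where $\beta=\tau/T$ and $\mu$ is the
average of the product distributions $\xi_1(\omega_t)\otimes\xi_2(\omega_t)$, $t<\tau$. By
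the concavity of $H_i$,
\[ I_i(\tau-1)\le\sum_{t<\tau}H(\xi_{-i}(\omega_t))+\alpha T\le\tau H_i(\mu)+\alpha T . \]
Since \eqref{eq:stop} fails at $\tau-1$, for some $i$ we get
$\beta H_i(\mu)+(1-\beta)\rho_i\ge\theta_i-3\alpha$, that is, $Z\in Y_i(\theta_i-3\alpha)$.

Thus every limit point lies in the convex hull of the compact set
$\{0\}\cup Y_1(\theta_1-3\alpha)\cup Y_2(\theta_2-3\alpha)$. Let $\alpha$ decrease to $0$ and
use Carath\'eodory's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{th:PD}}\label{sec:PDproof}

We return to the original payoffs. By Lemma \ref{lem:attain}, $(3-3s,3+s)$ is attainable
for a dense subset of $\{s<\frac23\colon\h(s)>\theta\}$. Hence it is attainable whenever
$s\le\frac23$ and $\h(s)\ge\theta$, and so is its mirror image.

(a) Suppose that $\theta>0$ and that $x=(3-3s,3+s)$ is a limit point. By Lemma
\ref{lem:outer}, $x$ is an average of points of $\{v\}\cup Y_1(\theta)\cup Y_2(\theta)$.
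They all lie on the edge of $F$ between $u(C,C)$ and $u(C,D)$. So each has $\beta=1$ and
comes from a distribution $\mu$ under which player 1 plays $C$. For such a distribution
$H_2(\mu)=0$, and therefore $H_1(\mu)=\h(\mu(C,D))\ge\theta$. By concavity,
$\h(s)\ge\theta$.

(b) Put $s_0=\h^{-1}(\theta)\le\frac13$. The extreme points of the set in the statement are
$(1,1)$, the vectors $(3-3s,3+s)$ for $s=s_0$ and $s=\frac23$, and their mirror images. The
first is the payoff of constant defection. The others are attainable, since
$\h(\frac23)=\h(\frac13)\ge\theta$.

By Lemma \ref{lem:outer} and symmetry, it remains to show that $x_1+x_2\le6-2s_0$ on
$Y_1(\theta)$. We may assume that $s_0>0$. Let $f$ be the tangent to $\h$ at $s_0$. It is
increasing, it lies above $\h$, and
\[ f(2)=\log\frac{1-s_0}{s_0^2}\ge\log6=\rho_1 . \]
Let $x\in Y_1(\theta)$ correspond to $(\beta,\mu)$, and let $s$ be the probability that
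player 2 plays $D$ under $\mu$. Since $H_1(\mu)\le\h(s)$,
\[ f(s_0)=\theta\le\beta\h(s)+(1-\beta)\rho_1\le f\big(\beta s+2(1-\beta)\big). \]
Hence $\beta s+2(1-\beta)\ge s_0$, and
\[ x_1+x_2\le\beta(6-2s)+2(1-\beta)=6-2\big(\beta s+2(1-\beta)\big)\le6-2s_0 . \]
This completes the proof. \qed

\section{The General Case}\label{sec:general}

Lemmas \ref{lem:attain} and \ref{lem:outer} rely only on (P1)--(P5). In the present section
we verify these properties for general games and deduce the remaining results.

\subsection{Proof of Theorem \ref{th:inner}}

Assume that $i=1$. Let $\zero$ be a punishing action of player 1, and let $(\one,e)$ maximize
$u_2$. Since $u_2(\zero,e)\le v_2<u_2(\mu)$, the difference
$\Delta=u_2(\one,e)-u_2(\zero,e)$ is a positive integer.

The set of attainable vectors is closed and the assumptions on $\mu$ are strict
inequalities, so we may perturb $\mu$. First make it rational with $u_2(\mu)<u_2(\one,e)$.
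Then mix it, with a small rational weight, with $(\zero,e)$ or with $(\one,e)$, so that
$u_2(\one,e)-u_2(\mu)=a/b$, where $b$ is an integer and $a$ is a prime that does not divide
$b\Delta$. Now (P1) and (P2) hold. Every excess is a multiple of $1/b$, and the excesses of
$(\one,e)$ and $(\zero,e)$ are $a/b$ and $-(b\Delta-a)/b$. The integers $a$ and $b\Delta-a$
are positive and coprime, so (P3) holds. Apply Lemma \ref{lem:attain}. \qed

\subsection{Proof of Theorem \ref{th:outer}}

Normalize $v=u(d)=0$. Property (P4) follows from the definition of a dilemma. For (P5), put
$g(\xi)=\sum_i(1-\xi_i(d_i))$, so that $|u_i(\xi)|\le Ug(\xi)$. Since $d$ is strict, near $d$
the function $\reg$ is at least a positive multiple of $g$. Since $d$ is the only
equilibrium, $\reg$ is bounded away from $0$ outside this neighborhood. Thus (P5) holds with
some $L'$ and $L=2L'$. Apply Lemma \ref{lem:outer}. \qed

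\subsection{Proof of Theorem \ref{th:exact}}

Normalize $v=0$.

(a) The first claim is Theorem \ref{th:inner}. For the second, suppose that
$H_i(\mu)<\theta_i$ for both $i$ and that $x$ is a limit point. There is a nonzero linear
functional with nonnegative coefficients that is maximized over $F$ at $x$, and its maximum is
positive. So in the representation of $x$ given by Theorem \ref{th:outer}, the point $0$ has no
weight and every other point has $\beta=1$. By the uniqueness of $\mu$, it follows that $\mu$ is
an average of distributions $\mu'$, each of which satisfies $H_i(\mu')\ge\theta_i>0$ for some $i$.

The payoffs of the action pairs in the support of $\mu$ are collinear. By uniqueness again,
there are at most two such pairs. Hence one of $H_1,H_2$ vanishes on all distributions on this
support, and the index $i$ is the same for all the $\mu'$. Concavity gives
$H_i(\mu)\ge\theta_i$, a contradiction.

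(b) Put $X=\{u(\mu)\colon H_1(\mu)\ge\theta_1\}$. The sets $X$ and $Y_1(\theta_1)$ are convex,
because $H_1$ is concave, and $Y_2(\infty)$ is empty.

\noindent\textbf{Step 1:} The choice of $\theta_0$.

The polygon $F$ contains $0$ and a strictly positive vector. A unilateral deviation of player
$i$ from $d$ gives a vector $z\in F$ with $z_i<0\le z_{-i}$. Hence, for a small $c>0$, the arc
$\{z\ge0\colon\|z\|=c\}$ lies in the interior of $F$. By compactness there is $\alpha>0$ such
that every point of the arc is $u(\mu')$ for some $\mu'$ whose entries are all at least
$\alpha$. Choose $\theta_0>0$ smaller than the minimum of $H_1$ over such distributions. Choose
it also so small that every distribution $\mu''$ with full support and $H_1(\mu'')\le\theta_0$
has a conditional probability $\mu''(a_2\mid a_1)\le2^{-\rho_1/\alpha}$.

\noindent\textbf{Step 2:} Every limit point lies in $\conv(\{0\}\cup X)$.

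By Theorem \ref{th:outer}, it suffices to prove this for a nonzero
$x=\beta u(\mu)\ge0$ with $\beta H_1(\mu)+(1-\beta)\rho_1\ge\theta_1$. Let $u(\mu')$ be the point
of the arc in the direction of $x$, with $\mu'$ as in Step 1. It belongs to $X$, so we are done
if $\|x\|\le c$. We are also done if $\beta=1$.

In the remaining case $x=u(\mu'')$, where $\mu''=(1-t)\mu+t\mu'$ and $1-\beta\le t\le1$. Suppose
that $H_1(\mu'')<\theta_1$. Gibbs' inequality, applied to the first sum below, and the choice of
$\theta_0$, applied to the second, give
\begin{align*}
H_1(\mu'')&=(1-t)\sum_a\mu(a)\log\frac1{\mu''(a_2\mid a_1)}
+t\sum_a\mu'(a)\log\frac1{\mu''(a_2\mid a_1)}\\
&\ge(1-t)H_1(\mu)+t\rho_1\ \ge\ \beta H_1(\mu)+(1-\beta)\rho_1\ \ge\ \theta_1 ,
\end{align*}
where we also used $\rho_1\ge H_1(\mu)$. This contradiction shows that $x\in X$.

\noindent\textbf{Step 3:} Every $x\ge0$ in $\conv(\{0\}\cup X)$ is attainable.

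The vector $0$ is an equilibrium payoff, so let $x=\beta u(\mu)$ with $\beta>0$ and
$H_1(\mu)\ge\theta_1$. By mixing $\mu$ with a distribution from Step 1 and approximating, we may
assume that $u(\mu)>0$, that (P1)--(P3) hold, and that $\beta$ has a finite binary expansion
$0.\beta_1\ldots\beta_k$ with $\beta_k=1$. Construct $(S,\sigma)$ for $T-k$ stages, with the
largest $K\equiv1\pmod M$ for which $|S|\le m_1-2k-1$. Its payoff is $z+O(1/T)$, where $z>0$ is
as close to $u(\mu)$ as we wish. By Lemma \ref{lem:one}, no automaton with at most $m_1$ states
does better than $S$ against $\sigma$.

In the first $k$ stages the players run a jointly controlled lottery. Each labels two of her
actions heads and tails. If the labels first agree at stage $j$, the outcome is $\beta_j$, and
$d$ is played through stage $k$. If they never agree, the outcome is $0$. After outcome $1$ the
players use $(S,\sigma)$. After outcome $0$ they play $d$ to the end. A player who observes an
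action that is not prescribed also plays her part of $d$ to the end.

We determine the probabilities of heads by backward induction. At an undecided stage $j$, the
total payoff from then on is $\beta_jTz+O(1)$ after agreement, and
$(0.\beta_{j+1}\ldots\beta_k)Tz+O(1)$ after disagreement. The two coefficients differ, so this
$2\times2$ game has a completely mixed equilibrium within $O(1/T)$ of the uniform one. Its payoff
is $(0.\beta_j\ldots\beta_k)Tz+O(1)$, while any other action yields at most $U$. Departures from
$d$ after the outcome is decided are likewise unprofitable. Each realization of the choices of
player 1 needs at most $2k+1$ states in addition to those of $S$. We obtain an equilibrium with
payoff $\beta z+O(1/T)$.

Limit points are nonnegative, so Steps 2 and 3, together with compactness, give the convergence
of $E_T$. \qed

\subsection{Costly memory}\label{sec:costproof}

We finally verify the claims of Section \ref{sec:cost}. A price of $2^{-\theta_iT}$ per state
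amounts to $T2^{-\theta_iT}$ in total payoff. In the proof of Lemma \ref{lem:local}, player $i$
can pay for the new states instead of deleting old ones. The lemma then holds with
$\lambda_i=T(T+1)2^{-\theta_iT}$, and the rest of the proof of Theorem \ref{th:outer} is
unchanged.

For Theorem \ref{th:inner}, take $K=(1+o(1))2^{\theta_1T}/\sqrt T$. The price of a state in total
payoff is then $(1+o(1))\sqrt T/K$. Inequalities \eqref{eq:gain}--\eqref{eq:early} hold for
automata $P$ of any size. For large $T$ they give
\[ G\le\frac{3c_2W'}{K}\big(|P|-|S|\big)-\frac{c_3c_4T}{2K}N_0,\qquad N_0\ge|S|-|P| . \]
So each added state gains $O((\log T)/K)$, which is less than its price, and each removed state
loses at least $c_3c_4T/(2K)$, which is more. Thus $(S,\sigma)$ is an equilibrium. The cost of $S$
in average payoff is $O(1/\sqrt T)$, which vanishes in the limit, as required in \cite{HS}.

\end{document}
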